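\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\su}{\mathfrak{su}(1,1)}

\begin{document}

\title[The Racah algebra of rank $n$ in $n$ variables]
{A short proof of the $n$-variable realization of the rank $n$ Racah algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Racah algebra of rank $n$ acts on polynomials in $n$ variables by explicit
differential operators, as was shown by De Bie, Iliev and Vinet. In this paper we
give a short and self-contained proof of their theorem. The gauge transformation of
four families of second order operators is replaced by one polynomial substitution
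and one rule for first derivatives, which is read off from monomials. The four
families turn out to be a single formula, and they emerge in their original form
with no further calculation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Racah algebra and its realizations}
The Racah algebra goes back to the work of Granovskii and Zhedanov on $6j$-symbols
\cite{GZ}. Its higher rank version occurs as the symmetry algebra of the generic
superintegrable system on the sphere \cite{I}, and as the algebra $\cR_n$ generated
by the intermediate Casimir elements of $\cU(\su)^{\otimes n}$ \cite{DGVV}. The rank
of $\cR_n$ is $n-2$. For realizations by difference operators and by Jacobi
operators, see \cite{DV} and \cite{LP}.

The Bargmann model represents $\cR_n$ by differential operators in $n$ variables.
For $n=3$, Genest, Vinet and Zhedanov \cite{GVZ} reduced this model to one variable
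by restricting it to homogeneous, translation invariant polynomials. De Bie, Iliev
and Vinet \cite[Theorem 3.5]{DIV} obtained the reduction to $n-2$ variables for all
$n$, with explicit formulas for the generators. This is the theorem we reprove. It
is reviewed in \cite{DIVV} and is the starting point of \cite{DVV}, where the
generators are expressed through $\mathfrak{sl}_{n-1}$. Both papers refer to
\cite{DIV} for it, and we know of no other proof.

The proof in \cite{DIV} obtains a basis of the relevant polynomials from a
Cauchy-Kovalevskaia isomorphism, and uses a linear relation from \cite{DGVV} to
reduce to the Casimirs with one or two indices. These are then conjugated by
$(x_1-x_2)^k$ and rewritten in the variables
\begin{equation}\label{ratios}
u_\ell=\frac{x_{\ell+2}-x_{\ell+1}}{x_1-x_2},\qquad 1\le \ell\le n-2 .
\end{equation}
This last step produces four families of second order operators. It is not printed
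in \cite{DIV}, where it is described as ``long and tedious''.

\subsection{A substitution instead of a gauge}
The gauge starts from a polynomial $f(u)$ and forms $(x_1-x_2)^kf(u)$, which must
then be differentiated twice through the quotients \eqref{ratios}. We go in the
opposite direction. The inverse map is the substitution
\[
\rho:\quad (x_1,\ldots,x_n)\longmapsto
(1,\;0,\;u_1,\;u_1+u_2,\;\ldots,\;u_1+\cdots+u_{n-2}).
\]
It has no denominators, respects products and does not depend on $k$. We can
therefore use it in all degrees at once, and move it past the factors of a Casimir
one at a time, even though these factors change the degree. A coefficient is simply
evaluated. A derivative of a homogeneous, translation invariant polynomial is again
such a polynomial, so a second derivative needs only the rule for first derivatives,
used twice.

The module and its basis are those of \cite{GVZ,DIV}, and formula \eqref{twobody}
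below is stated in \cite{DIV}. The rule for first derivatives is the classical
passage from homogeneous to affine coordinates by Euler's identity. Our contribution
is to arrange these ingredients so that the computation disappears.

\subsection{Contributions and organization}
The paper provides:
\begin{itemize}
\item A complete proof of \cite[Theorem 3.5]{DIV} that quotes no earlier result, uses
no Cauchy-Kovalevskaia extension, differentiates no quotient, and never expands or
reorders a product of operators in the new variables.
\item One formula, \eqref{master}, that contains all four families.
\end{itemize}
Section 2 defines $\cR_n$ and Section 3 proves the theorem. Section 4, which is not
needed for the proof, recovers the link with $\mathfrak{sl}_{n-1}$ found in
\cite{DVV}.

\section{Preliminaries}

Fix $n\ge3$ and write $[n]=\{1,\ldots,n\}$. We work over $\mR$; nothing changes over
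$\mathbb{C}$. The Lie algebra $\su$ has a basis $J_0,J_+,J_-$ with
\begin{equation}\label{su}
[J_0,J_\pm]=\pm J_\pm,\qquad [J_-,J_+]=2J_0 .
\end{equation}
For $\epsilon\in\{0,+,-\}$, let $J_\epsilon^i$ be the copy of $J_\epsilon$ in the
$i$th factor of $\cU(\su)^{\otimes n}$. For $A\subset[n]$ put
\[
J_\epsilon^A=\sum_{i\in A}J_\epsilon^i,\qquad
C_A=(J_0^A)^2-J_0^A-J_+^AJ_-^A .
\]
Thus $C_A$ is the iterated coproduct of the Casimir element, placed in the factors
labelled by $A$. The Racah algebra $\cR_n$ is the subalgebra generated by all $C_A$.
We abbreviate $C_{\{i\}}$ to $C_i$ and $C_{\{i,j\}}$ to $C_{ij}$.

Sorting the terms of $C_A$ by the tensor factors they involve gives
\begin{equation}\label{pairs}
C_A=\sum_{i\in A}C_i+\sum_{\substack{i,j\in A\\ i<j}}\Omega_{ij},\qquad
\Omega_{ij}=2J_0^iJ_0^j-J_+^iJ_-^j-J_+^jJ_-^i .
\end{equation}
In particular $\Omega_{ij}=C_{ij}-C_i-C_j$, so the $C_i$ and $C_{ij}$ generate
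$\cR_n$. This is the linear relation of \cite{DGVV}.

\section{The Bargmann model in $n-2$ variables}

\subsection{The Casimirs in the original variables}
Let $\nu_1,\ldots,\nu_n$ be arbitrary scalars. In the Bargmann model,
$\cU(\su)^{\otimes n}$ acts on $\mR[x_1,\ldots,x_n]$ by
\[
J_0^i=x_i\partial_{x_i}+\nu_i,\qquad J_-^i=\partial_{x_i},\qquad
J_+^i=x_i^2\partial_{x_i}+2\nu_ix_i .
\]
These operators send $x_i^m$ to $(m+\nu_i)x_i^m$, $mx_i^{m-1}$ and
$(m+2\nu_i)x_i^{m+1}$, which gives both \eqref{su} and $C_i=\nu_i(\nu_i-1)$. For
$i\ne j$,
\[
\Omega_{ij}=2(x_i\partial_{x_i}+\nu_i)(x_j\partial_{x_j}+\nu_j)
-(x_i^2\partial_{x_i}+2\nu_ix_i)\partial_{x_j}
-(x_j^2\partial_{x_j}+2\nu_jx_j)\partial_{x_i}.
\]
Factors with different indices commute. Collecting terms and adding $C_i+C_j$, we get
\begin{equation}\label{twobody}
C_{ij}=-(x_i-x_j)^2\partial_{x_i}\partial_{x_j}
+2(x_i-x_j)\bigl(\nu_j\partial_{x_i}-\nu_i\partial_{x_j}\bigr)+c_{ij},
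\end{equation}
where $c_{ij}=(\nu_i+\nu_j)(\nu_i+\nu_j-1)$.

\subsection{Harmonics and the substitution}
Let $\cH_m$ be the space of harmonics of degree $m$, that is, of homogeneous
polynomials of degree $m$ killed by $J_-^{[n]}=\sum_i\partial_{x_i}$. For $m<0$ it is
zero. Put
\[
y_0=x_1-x_2,\qquad y_\ell=x_{\ell+2}-x_{\ell+1}\quad(1\le\ell\le n-2).
\]
In the linear coordinates $(x_2,y_0,\ldots,y_{n-2})$, the operator $J_-^{[n]}$ is the
derivative in the first coordinate, because it kills each $y_\ell$ and sends $x_2$ to
$1$. Hence $\cH_m$ consists of the homogeneous polynomials of degree $m$ in
$y_0,\ldots,y_{n-2}$. On these polynomials
\begin{equation}\label{chain}
\partial_{x_1}=\partial_{y_0},\qquad
\partial_{x_2}=-\partial_{y_0}-\partial_{y_1},\qquad
\partial_{x_j}=\partial_{y_{j-2}}-\partial_{y_{j-1}}\quad(j\ge3),
\end{equation}
with $\partial_{y_{n-1}}=0$. We also see that
\begin{equation}\label{degrees}
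\partial_{x_i}\cH_m\subset\cH_{m-1},\qquad (x_i-x_j)\cH_{m-1}\subset\cH_m .
\end{equation}

Now let $u_1,\ldots,u_{n-2}$ be independent variables, and let $\Pi_m^{n-2}$ be the
space of polynomials in them of total degree at most $m$. Write
$E=\sum_{\ell=1}^{n-2}u_\ell\partial_{u_\ell}$ and $\partial_{u_{n-1}}=0$, and define
\begin{equation}\label{table}
\begin{aligned}
s_1&=1, & D_1^{(m)}&=m-E,\\
s_2&=0, & D_2^{(m)}&=-m-\partial_{u_1}+E,\\
s_j&=u_1+\cdots+u_{j-2},\qquad &
D_j^{(m)}&=D_j=\partial_{u_{j-2}}-\partial_{u_{j-1}}\quad(j\ge3).
\end{aligned}
\end{equation}
Let $\rho$ be the ring homomorphism that substitutes $s_i$ for $x_i$.

\begin{lemma}\label{key}
The map $\rho:\cH_m\to\Pi_m^{n-2}$ is bijective, and for $h\in\cH_m$ and $i\in[n]$,
\begin{equation}\label{rule}
\rho(\partial_{x_i}h)=D_i^{(m)}\rho(h).
\end{equation}
\end{lemma}

\begin{proof}
We have $\rho(y_0)=1$ and $\rho(y_\ell)=u_\ell$ for $\ell\ge1$. So $\rho$ acts on the
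monomial basis of $\cH_m$ by
\[
y_0^{\,m-|a|}\,y_1^{a_1}\cdots y_{n-2}^{a_{n-2}}\longmapsto
u_1^{a_1}\cdots u_{n-2}^{a_{n-2}},\qquad |a|=a_1+\cdots+a_{n-2}\le m .
\]
This is a bijection between bases. It turns $\partial_{y_\ell}$ into
$\partial_{u_\ell}$ for $\ell\ge1$. It turns $\partial_{y_0}$ into multiplication by
the exponent $m-|a|$, that is, into $m-E$. Now \eqref{chain} becomes \eqref{rule}.
\end{proof}

\subsection{The Casimirs in the new variables}
The following is \cite[Theorem 3.5]{DIV}, with the sums abbreviated as in
\eqref{table}. Note that $s_i-s_j=\sum_{\ell=j-1}^{i-2}u_\ell$ for $i>j\ge3$.

\begin{theorem}\label{main}
For every integer $k\ge0$ there is a representation $C_A\mapsto\widetilde{C_A}$ of
$\cR_n$ on $\Pi_k^{n-2}$ in which $\widetilde{C_i}=\nu_i(\nu_i-1)$ for $i\in[n]$ and
\begin{align*}
\widetilde{C_{12}}&=-(k-1-E)(-k-\partial_{u_1}+E)+2\nu_2(k-E)\\
&\qquad-2\nu_1(-k-\partial_{u_1}+E)+c_{12},\\
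\widetilde{C_{1j}}&=-(1-s_j)^2(k-1-E)D_j+2\nu_j(1-s_j)(k-E)\\
&\qquad-2\nu_1(1-s_j)D_j+c_{1j},\\
\widetilde{C_{2j}}&=-s_j^2(1-k-\partial_{u_1}+E)D_j+2\nu_js_j(k+\partial_{u_1}-E)\\
&\qquad+2\nu_2s_jD_j+c_{2j},\\
\widetilde{C_{ij}}&=-(s_i-s_j)^2D_iD_j+2\nu_j(s_i-s_j)D_i\\
&\qquad-2\nu_i(s_i-s_j)D_j+c_{ij},
\end{align*}
where $3\le j\le n$ and, in the last formula, $j<i\le n$. In the variables
\eqref{ratios}, it is the gauged Bargmann action
$\widetilde{C_A}=(x_1-x_2)^{-k}C_A(x_1-x_2)^k$.
\end{theorem}

\begin{proof}
By \eqref{twobody} and \eqref{degrees}, the generators of $\cR_n$ preserve $\cH_k$.
The bijection $\rho:\cH_k\to\Pi_k^{n-2}$ therefore defines a representation
$\widetilde{C_A}=\rho\,C_A\,\rho^{-1}$, in which the scalars $C_i$ are unchanged. It
is the gauged action, because on monomials we see that
$\rho^{-1}f=y_0^kf(y_1/y_0,\ldots,y_{n-2}/y_0)$.

Let $h\in\cH_k$. Since $\partial_{x_j}h\in\cH_{k-1}$, we may use \eqref{rule} twice:
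\[
\rho(\partial_{x_i}\partial_{x_j}h)=D_i^{(k-1)}\rho(\partial_{x_j}h)
=D_i^{(k-1)}D_j^{(k)}\rho(h).
\]
As $\rho$ respects products, \eqref{twobody} now reads, for all $i\ne j$,
\begin{equation}\label{master}
\widetilde{C_{ij}}=-(s_i-s_j)^2D_i^{(k-1)}D_j^{(k)}
+2(s_i-s_j)\bigl(\nu_jD_i^{(k)}-\nu_iD_j^{(k)}\bigr)+c_{ij}.
\end{equation}
With the entries of \eqref{table} inserted for the pairs $(1,2)$, $(1,j)$, $(2,j)$
and $(i,j)$, this is the stated list, term by term.
\end{proof}

\begin{remark}
The same formulas represent $\cR_n$ on all of $\mR[u_1,\ldots,u_{n-2}]$, for any
scalar $k$. Indeed, take a noncommutative polynomial that vanishes on the generators
$C_i,C_{ij}$, evaluate it on the operators of Theorem \ref{main}, and apply the
result to a fixed polynomial $f$. The outcome depends polynomially on $k$ and
vanishes for all integers $k\ge\deg f$, hence for all $k$. So the relations of
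$\cR_n$ hold as identities between differential operators.
\end{remark}

\section{Connection with $\mathfrak{sl}_{n-1}$}

In \cite{DVV} the four families of Theorem \ref{main} are rewritten, one after the
other, as quadratic expressions in a realization of $\mathfrak{sl}_{n-1}$. This too
can be done in one step, before applying $\rho$. For $i\ne j$ put
$X_{ij}=(x_i-x_j)\partial_{x_i}$. Then
$X_{ij}X_{ji}=-(x_i-x_j)^2\partial_{x_i}\partial_{x_j}+X_{ji}$, so \eqref{twobody}
becomes
\[
C_{ij}=X_{ij}X_{ji}+2\nu_jX_{ij}+(2\nu_i-1)X_{ji}+c_{ij}.
\]
By \eqref{chain}, each $X_{ij}$ acts on harmonics as a linear combination of the
operators $y_p\partial_{y_q}$ with $0\le p,q\le n-2$. These span
$\mathfrak{gl}_{n-1}$, whose central element $\sum_py_p\partial_{y_p}$ acts on
$\cH_k$ as the scalar $k$. By the proof of Lemma \ref{key}, $\rho$ turns them into
\[
k-E,\qquad u_p(k-E),\qquad \partial_{u_q},\qquad u_p\partial_{u_q}
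\qquad(1\le p,q\le n-2).
\]
Up to additive constants, these span the realization of $\mathfrak{sl}_{n-1}$ used in
\cite{DVV}. Thus every $\widetilde{C_A}$ acts on $\Pi_k^{n-2}$ as an element of
$\cU(\mathfrak{sl}_{n-1})$ of degree at most two.

\section{Conclusions and outlook}

The realization of $\cR_n$ in $n-2$ variables is formula \eqref{twobody} with $x_i$
replaced by $s_i$ and $\partial_{x_i}$ by $D_i^{(m)}$, where $m$ is the degree on
which the derivative acts. There are four families only because the substitution
singles out $x_1$ and $x_2$. The shift from $k$ to $k-1$ in the second order terms
records that one derivative has already been taken. It would be interesting to know
whether the operators $X_{ij}$ help with the abstract embedding of $\cR_n$ in
$\cU(\mathfrak{sl}_{n-1})$ conjectured in \cite{DVV}, which we have not addressed.

\end{document}
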